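\documentclass[aip,jcp,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rs}{\rho_*}
\newcommand{\ks}{k_*}

\begin{document}

\title{Proof of the Structural Transition in the Kirkwood Theory of Hard Disks and Hard Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Working with the full nonlinear equation which the Kirkwood superposition closure yields for the pair correlation function $H(r)$ of hard disks, we prove the structural transition that Piasecki, Szymczak and Kozak [J. Chem. Phys. {\bf 133}, 164507 (2010)] predicted from its linearization. We show that solutions of minimal free energy exist for every value of the coupling $A=2\pi n\sigma^2[1+H(1)]$. They are exponentially damped on the whole range $A<A^*\simeq15.12$, and they still tend to zero at $A=A^*$. For $A>A^*$ they oscillate without damping, with a mean square amplitude that vanishes like $A-A^*$, so that the transition is continuous. We next show that the linear theory fails at the threshold. A solution which tends to zero there, and does not do so exponentially, behaves as $2.03\cos(\ks r+\alpha)/r$ instead of falling off as $r^{-1/2}$. Finally, the same results are obtained for hard spheres, for which the threshold law is $1.74\cos(\ks r+\alpha)/(r\sqrt{\ln r})$.
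\end{abstract}

\maketitle

\section{Introduction}

When the triplet distribution in the second Yvon-Born-Green (YBG) equation is replaced by a product of pair distributions \cite{K35,BG}, the correlation function $H(r)$ of a hard-core fluid obeys a closed nonlinear integral equation. Kirkwood, Maun and Alder \cite{KMA} solved it numerically for hard spheres. They found no integrable solution once the coupling $\lambda=4\pi n\sigma^3[1+H(1)]$ exceeds $34.8$. Two questions arise. Does a fluid solution exist all the way up to this value? And what replaces exponential damping when the value is reached?

One way to approach them is through the theory of nonlinear operators, which supplies conditions for existence, uniqueness and bifurcation \cite{WRK,RS,Kozak}. As far as we know, it has not produced the fluid solution on the whole range of couplings. Another way is to linearize the equation at large distances. This was done by Piasecki, Szymczak and Kozak \cite{PSK}, who located the threshold for hard disks at $A=2\pi n\sigma^2[1+H(1)]\simeq15.12$, recovered the hard sphere value, and later treated higher dimensions \cite{PSK2}. Their method presupposes a decaying solution, and the numerical iteration that supports it slows down near the threshold. They leave open the nature of the correlations beyond it.

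Here we answer both questions for disks and spheres, without linearizing. The equation is the stationarity condition of a free energy, and we prove that minimizing solutions exist at every coupling. We show that all of them are exponentially damped below the threshold, tend to zero at the threshold, and are undamped above it, with an amplitude which grows continuously from zero. We also derive the law of decay at the threshold. The main tool is a lower bound on the free energy that remains valid at the threshold itself. It extends to the unbounded radial problem an idea used by Mun and Rosenzweig \cite{MR} for mean-field models on a circle.

\section{The Kirkwood equation and its free energy}

We consider hard particles of diameter $\sigma$ and number density $n$ in dimension $D=2$ or $3$, and measure distances in units of $\sigma$. We put $\nu=(D-1)/2$, and define $h(r)=H(r)$ for $r\ge1$ and $h(r)=-1$ for $r<1$. The natural coupling constant is the contact density
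\[ \rho=n\sigma^D[1+H(1)], \]
so that $A=2\pi\rho$ for disks and $\lambda=4\pi\rho$ for spheres. Let $\chi$ be the indicator function of the unit ball. The integrated YBG equation under the superposition closure \cite{PSK,PSK2} can be written as
\be\label{K}
\ln[1+h(r)]=-\rho\,(\chi*h)(r),\qquad r\ge1,
\ee
where the star denotes convolution in $D$ dimensions. We treat $\rho$ as given. Each solution then determines its density through $n\sigma^D=\rho/[1+H(1)]$. Since $h\ge-1$, every solution satisfies
\[ 1+h\le M=\exp[\rho\hat\chi(0)] \]
and is Lipschitz continuous for $r\ge1$. Below, $c$ and $C$ are positive constants which may change from line to line.

The Fourier transform $\hat\chi(k)$ equals $2\pi J_1(k)/k$ for disks and $4\pi(\sin k-k\cos k)/k^3$ for spheres. It attains its minimum at the first positive zero $\ks$ of $J_{D/2+1}$. The threshold of the linear theory is $\rs=-1/\hat\chi(\ks)$:
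\[ \ks=5.13562,\quad A^*=15.1195\quad(D=2);\qquad \ks=5.76346,\quad\lambda^*=34.815\quad(D=3). \]
The function $y(q)=-\rs\hat\chi(\ks q)$ is smaller than $1$ except at $q=\pm1$, and satisfies
\be\label{ode}
y''+\frac{D+1}{q}\,y'+\ks^2y=0,\qquad y(1)=1,\quad y'(1)=0 .
\ee

For a bounded radial function $f\ge-1$ of compact support we introduce the Kirkwood-Monroe free energy \cite{KM}
\be\label{F}
F_\rho[f]=\int d{\bf r}\,\Big\{\phi(1+f)+\frac\rho2\,f\,(\chi*f)\Big\},\qquad \phi(g)=g\ln g-g+1 .
\ee
Note that $f^2/2M\le\phi(1+f)\le f^2$ when $1+f\le M$. We call a bounded radial $h\ge-1$, equal to $-1$ in the core, an {\it equilibrium solution} if no bounded radial modification of $h$ within a bounded part of the region $r\ge1$ lowers the free energy. The change of $F_\rho$ under such a modification is finite, because $\chi$ has finite range. The first variation shows that an equilibrium solution satisfies (\ref{K}).

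To construct one, we minimize $F_\rho$ over radial $f$ with $f=-1$ in the core, $f=0$ for $r>R$, and $-1\le f\le M'$, where $M'\ge M$. This set is weakly compact in $L^2$. The first term of (\ref{F}) is convex and the second is given by a compact operator, so a minimizer exists. On $1\le r\le R$ it satisfies $1+f=\min(1+M',e^{-\rho\chi*f})\le M$. The upper constraint is therefore inactive, and $f$ minimizes among all bounded competitors. The minimizers are uniformly Lipschitz on $1\le r\le R$, so a subsequence converges locally uniformly as $R\to\infty$. Minimality with respect to local modifications passes to the limit. Thus {\it an equilibrium solution exists for every $\rho>0$.}

\section{A lower bound on the free energy at the threshold}

\subsection{Failure of the convexity argument}

The second variation of $F_\rho$ is evidently positive if $\rho(1+h)<\rs$ everywhere. Near $\rs$ this condition fails at the maxima of $h$. Moreover, without radial symmetry $F_{\rs}$ is unbounded below. Three plane waves of wave number $\ks$ at angles of $120^\circ$ and of small amplitude $a$ give a free energy density $-a^3/4+O(a^4)$, which is the familiar cause of first order freezing \cite{AM,CP}.

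Far from the origin, however, a radial function depends locally on a single coordinate, and no such triangle of wave vectors is available. We exploit this by cutting the radial axis into windows one wavelength long and wrapping each window on a circle.

\subsection{An entropy inequality on the circle}

Let $\av{\cdot}$ denote the mean over the unit circle. For a smooth real function $v$ with Fourier coefficients $v_n$ put
\[ \|v\|^2=\sum_{n\ge1}n|v_n|^2,\qquad {\cal D}(v)=\|v\|^2+\av v-\ln\av{e^v}. \]
The Lebedev-Milin inequality \cite{LM} states that ${\cal D}\ge0$. Osgood, Phillips and Sarnak \cite{OPS} (see also Widom \cite{Widom}) proved that
\[ {\cal D}(v)\ge\tfrac12\|v\|^2\qquad\text{if}\quad\av{e^ve^{i\theta}}=0 . \]
We use three further standard facts about M\"obius maps $m$ of the circle \cite{OPS}. The substitution $v\to v\circ m+\ln m'$ preserves ${\cal D}$. The map $m$ can be chosen so that the new function satisfies the above constraint. Composition with $m$ preserves $\|\cdot\|$. The logarithmic derivative $\ln(m^{-1})'$ has Fourier coefficients $z^n/n$, $n\ge1$, for some $|z|<1$. Hence for every $v$ there is a $z$ such that
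\be\label{stab}
\ln\av{e^v}-\av v\le\sum_{n\ge1}n|v_n|^2-\frac12\sum_{n\ge1}n\Big|v_n-\frac{z^n}n\Big|^2 .
\ee
Remainder estimates of this kind are known for inequalities of Onofri type \cite{CLT}.

Let $p$ be a smooth probability density on the circle, and $E(p)=\av{p\ln p}$. In the Gibbs inequality $E(p)\ge\av{pv}-\ln\av{e^v}$ we take $v_0=0$ and $v_n=t_np_n/n$, with $0<t_n<2$. Writing $w_n=t_n|p_n|$, using (\ref{stab}), and minimizing over each $w_n$, we find
\[
E(p)-\sum_{n\ge1}\frac{t_n}n|p_n|^2\ge\sum_{n\ge1}\frac1n\Big[\Big(\frac1{t_n}-1\Big)w_n^2+\frac12(w_n-|z|^n)^2\Big]\ge\sum_{n\ge1}\frac{|z|^{2n}}n\,\frac{1-t_n}{2-t_n}.
\]
We now choose $t_1=1+\varepsilon$ with $0\le\varepsilon<1$, and $t_n=t<1$ for $n\ge2$. The last series can then be summed and minimized over $|z|$. The result is
\be\label{circ}
(1+\varepsilon)|p_1|^2+t\sum_{n\ge2}\frac{|p_n|^2}n\le E(p)+\kappa-a\ln\Big(1+\frac\kappa a\Big),\qquad
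\kappa=\frac\varepsilon{1-\varepsilon},\quad a=\frac{1-t}{2-t}.
\ee
By smoothing it extends to all bounded $p$. For $\varepsilon=0$ and $t\to1$ it reduces to $\sum_{n\ge1}|p_n|^2/n\le E(p)$, the inequality used in Ref.~\onlinecite{MR}. We need the extra terms because the mass contained in a window is not fixed.

Let us introduce the numbers
\[
\gamma_1=1,\quad\gamma_2=\tfrac38,\quad\gamma_3=\tfrac14,\quad\gamma_n=\tfrac32n^{-3/2}\ \ (n\ge4),\qquad\Lambda=\tfrac{15}2 ,
\]
for which $\sum\gamma_n<3.225$. For a real number $m>0$ we define
\[
X(p)=\sum_{n\ge1}\gamma_n|p_n|^2,\quad\Phi(m)=\sup_p\,[mX(p)-E(p)],\quad\Theta(m)=\frac{\phi(m)+\frac12\Lambda(m-1)^2}m .
\]
It follows from (\ref{circ}) that for each $M$ there is an $\eta>0$ such that (see Appendix A)
\be\label{PT}
\Phi(m)\le(1-\eta)\Theta(m),\qquad1\le m\le M+1 .
\ee
The function $\sqrt\Theta$ is Lipschitz on this interval. For $1\le m\le M$ and $0\le d\le1$ we thus have
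\[ E-mX+\Theta(m)\ge dX+\Theta(m)-(1-\eta)\Theta(m+d)\ge dX-Cd^2 . \]
We may assume $C\ge2$ and take $d=X/2C$. For $m<1$ the left side is at least its value at $m=1$. Therefore
\be\label{coer}
E-mX+\Theta(m)\ge cX^2,\qquad0<m\le M .
\ee

\subsection{From the circle to radial functions}

Let $T=2\pi/\ks$. Let $\omega$ be the convolution of the uniform probability densities on the centered intervals of lengths $T$ and $T/4$. It is even, it vanishes outside $(-1,1)$, and $T\sum_j\omega(t+jT)=1$. With $\sinc q=\sin(\pi q)/\pi q$ we have
\[ \hat\omega(\ks q)^2=V(q)\equiv\sinc^2q\;\sinc^2(q/4). \]
For a function $f$ on the line with $0\le1+f\le M$ we define the local quantities
\begin{gather*}
c_n(s)=\int dt\,\omega(t-s)f(t)e^{-in\ks t},\qquad e(s)=\int dt\,\omega(t-s)f(t)^2,\\
{\cal E}(s)=\int dt\,\omega(t-s)\phi(1+f(t)),\qquad W(s)={\cal E}-\sum_{n\ge1}\gamma_n|c_n|^2+\frac\Lambda2c_0^2 .
\end{gather*}
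The periodic function $T\sum_j\omega(t+jT-s)[1+f(t+jT)]$ has mean $m=1+c_0$, and its other Fourier coefficients are the $c_n$. We write it as $mp$. Convexity of $\phi$ gives ${\cal E}\ge\phi(m)+mE(p)$, and then (\ref{coer}) gives
\[ W\ge m[E-mX+\Theta(m)]\ge c\,(m^2X)^2 . \]
Also $W\ge{\cal E}-m^2X$. We use the first bound when $m^2X\ge{\cal E}/2$ and the second otherwise. Since ${\cal E}$ is bounded, we obtain
\be\label{W}
W(s)\ge c\,e(s)^2 ,
\ee
which holds trivially if $m=0$. The constant depends only on $M$.

When integrated over $s$, the quadratic terms of $W$ become $-\frac12\int G(k/\ks)|\hat f(k)|^2dk/2\pi$, where
\[ G(q)=\sum_{n\ne0}\gamma_{|n|}V(q-n)-\Lambda V(q). \]
The weights and the window have been chosen so that (see Appendix B)
\be\label{yG}
y(q)\le G(q)\qquad\text{for all real }q .
\ee

It remains to account for the curvature. For radial $f$ and $r\ge2$, integration over the angles gives $r^\nu(\chi*f)(r)=\int dr'\,w(r,r')\,r'^\nu f(r')$. The kernel vanishes unless $t=r-r'$ lies in $[-1,1]$, where
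\be\label{w}
w=\begin{cases}
4\sqrt{rr'}\arcsin\sqrt{\dfrac{1-t^2}{4rr'}}=2\sqrt{1-t^2}+\dfrac{(1-t^2)^{3/2}}{12r^2}+O(r^{-3}),&D=2,\\[2mm]
\pi(1-t^2),&D=3 .
\end{cases}
\ee
In both cases the leading term $w_0(t)$ has the one-dimensional Fourier transform $\hat\chi(k)$.

Let $f$ be radial and of compact support, with $0\le1+f\le M$. Setting $f=0$ for $r<3$ changes the quantities below only by bounded amounts, so we assume this, and put $\psi=r^\nu f$. We integrate $W(s)$ with the weight $s^{D-1}$. The product $\omega(r-s)\omega(r'-s)$ is symmetric in $s$ about $(r+r')/2$. Terms of first order in $1/r$ therefore cancel:
\begin{align*}
\int ds\,s^{D-1}\omega(r-s)&=r^{D-1}[1+O(r^{-2})],\\
\int ds\,s^{D-1}\omega(r-s)\omega(r'-s)&=(rr')^\nu(\omega*\omega)(r-r')[1+O(r^{-2})].
\end{align*}
Let $S_D$ be the area of the unit sphere. Together with (\ref{w}) these formulae yield
\[
\frac{F_{\rs}[f]}{S_D}-\int ds\,s^{D-1}W=\frac12\int\frac{dk}{2\pi}\,(G-y)(k/\ks)\,|\hat\psi(k)|^2+O\Big(\int ds\,s^{D-3}e\Big).
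\]
The first term on the right is nonnegative by (\ref{yG}). The second is absorbed in (\ref{W}) by means of $s^{D-3}e\le\eta s^{D-1}e^2+s^{D-5}/4\eta$ with small $\eta$, since $s^{D-5}$ is integrable over $s>2$. We arrive at the basic estimate
\be\label{main}
F_{\rs}[f]\ge c\int_0^\infty ds\,s^{D-1}e(s)^2-C ,
\ee
in which $c$ and $C$ depend only on $D$ and $M$.

\section{Asymptotic decay of correlations: establishing the transition}

\subsection{Exponential damping below the threshold}

Let $h$ be an equilibrium solution, and let $h_R$ be its restriction to $r\le R$. Replacing $h$ by zero on $1\le r\le R$ cannot lower the free energy. The interaction across the sphere $r=R$ involves only a shell of thickness $2$, so
\be\label{up}
F_\rho[h_R]\le C+CR^{D-1}Q_R,\qquad Q_R=\int_{R-1}^{R+1}dr\,h^2 .
\ee
For $\rho\le\rs$ we have $F_\rho\ge(\rho/\rs)F_{\rs}$. With $e$ computed from $h$ and $J(R)=\int_0^Rds\,s^{D-1}e^2$, Eqs.~(\ref{main}) and (\ref{up}) give
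\[ J(R-1)\le C+CR^{D-1}Q_R . \]
As $Q_R$ is bounded, $J(R)=O(R^{D-1})$. By the Schwarz inequality, the mean of $Q_{R'}$ over $R\le R'\le2R$ is then $O(R^{-1/2})$. Using the last inequality at a point $R'$ where $Q_{R'}$ does not exceed this mean, we get $J(R)=O(R^{D-3/2})$. Hence $\int_R^{R+1}e^2ds\to0$. Since $h$ is Lipschitz, $h(r)\to0$.

Suppose now that $\rho<\rs$. Let $a(\rho)>0$ be the distance from the real axis to the nearest zero of $1+\rho\hat\chi(k)$. For disks these zeros correspond to the nonzero roots of the equation $\kappa=-AI_1(\kappa)$ of Ref.~\onlinecite{PSK}. Fix $0<a<a(\rho)$. A complex wave vector with $|{\rm Im}\,{\bf k}|\le a$ satisfies $|{\rm Im}\sqrt{{\bf k}\cdot{\bf k}}|\le a$, so $1+\rho\hat\chi$ has no zero in this tube. By the weighted form of Wiener's lemma \cite{GRS}, the kernel $\delta+\rho\chi$ then has a convolution inverse $\delta+{\cal R}$ with $\int d{\bf r}\,|{\cal R}|e^{ar}<\infty$. Thus
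\[ h=N+{\cal R}*N,\qquad N=h+\rho\chi*h . \]
Outside the core $N=h-\ln(1+h)$. For any $\eta>0$ we therefore have $|N|\le\eta|h|$ beyond some radius. In the supremum norm with the weight $\min(e^{ar},L)$ this gives $\|h\|\le C_\eta+C\eta\|h\|$, uniformly in $L$. We take $\eta$ small and let $L\to\infty$.

We conclude that {\it for $\rho\le\rs$ every equilibrium solution tends to zero, and for $\rho<\rs$ it satisfies}
\be\label{res1}
|H(r)|\le C_ae^{-ar}\qquad\text{\it for every }a<a(\rho).
\ee

\subsection{Undamped oscillations above the threshold}

Let $\rho=(1+\tau)\rs$ with $\tau>0$, and let ${\cal M}_R$ be the mean of $h^2$ over the ball of radius $R$. We shall use the identity
\be\label{id}
F_\rho[h_R]=(1+\tau)F_{\rs}[h_R]-\tau\int d{\bf r}\,\phi(1+h_R).
\ee
From (\ref{main}), (\ref{up}), (\ref{id}) and the Schwarz inequality we get $c{\cal M}_R^2\le\tau{\cal M}_R+C/R$. Hence $\limsup{\cal M}_R\le C\tau$.

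For a lower bound we replace $h$ on $1\le r\le R$ by $a\cos\ks r$, with $0<a\le1$. According to (\ref{w}), the free energy of this trial function per unit volume tends to
\[ \av{\phi(1+a\cos\theta)}-\frac{(1+\tau)a^2}4\le-\frac{\tau a^2}4+\frac{a^4}{16}. \]
Here we used the fact that $\av{\phi(1+a\cos\theta)}=a^2/4+\dots$ has nonnegative Taylor coefficients, and equals $1-\ln2<5/16$ at $a=1$. The equilibrium solution does at least as well, up to a surface term. On the other hand, (\ref{main}) and (\ref{id}) show that its free energy per unit volume is at least $-\tau{\cal M}_R-o(1)$. We choose $a^2=\min(2\tau,1)$.

It follows that {\it for $\rho>\rs$ every equilibrium solution satisfies}
\be\label{res2}
\tfrac14\min(\tau,\tfrac12)\le\liminf_{R\to\infty}{\cal M}_R\le\limsup_{R\to\infty}{\cal M}_R\le C\tau ,
\ee
{\it with $C$ independent of $\tau$ for $\tau\le1/2$.} The only limit at infinity compatible with (\ref{K}) is zero. Thus $H(r)$ has no limit, and oscillates forever. The root mean square amplitude vanishes at the threshold with the exponent $1/2$.

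\subsection{The law of decay at the threshold: hard disks}

We now put $\rho=\rs$ and consider any solution of (\ref{K}) which tends to zero. It need not be an equilibrium solution. Let
\[ \ell_0=1-y(0),\qquad\ell_2=1-y(2),\qquad b=2\Big(1-\frac1{\ell_0}-\frac1{2\ell_2}\Big). \]
For disks $\ell_0=8.560$, $\ell_2=0.9643$ and $b=0.729$. For spheres $\ell_0=12.605$, $\ell_2=0.8476$ and $b=0.662$.

It is shown in Appendix C that either $h$ decays exponentially, or there is a complex amplitude $B(r)$ with the following properties at large $r$. The quantity $\Omega=|B|+|B'|$ is positive, $\epsilon=r^{-\nu}\Omega+1/r$ tends to zero, and
\begin{gather}
r^\nu h=2\,{\rm Re}(Be^{i\ks r})+O(\epsilon\Omega),\label{hB}\\
\bar BB''=b\,r^{-2\nu}Q^2+O(\epsilon I+r^{-3}Q),\qquad Q=|B|^2,\quad I=|B'|^2+r^{-2\nu}Q^2 .\label{amp}
\end{gather}
Radial Ginzburg-Landau equations of this type are known from the theory of Turing patterns \cite{Scheel,LS}. We analyze the second alternative, at first for both dimensions.

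Put $U=C_1r^{-2}Q-Q'$, where $C_1$ is a large constant. From (\ref{amp}) and $C_1r^{-2}|Q'|\le\frac12|B'|^2+2C_1^2r^{-4}Q$ we find $U'\le-cI<0$ for large $r$. Suppose that $U\le0$ at some point of this region. Beyond that point $Q'\ge-U>0$, so $Q\to\infty$. Since $2\nu\le2$, two integrations give $Q(4r)\ge cQ(r)^2$. Then $Q$ grows faster than any power, which contradicts $\epsilon\to0$. Hence $U>0$. This implies that $B\ne0$, and that for large $r$
\[ Q(r')\le2Q(r)\quad(r'\ge r),\qquad U(r)\ge c\int_r^\infty I,\qquad rU(2r)\le\int_r^{2r}U\le2Q(r). \]
Combining these bounds, we see that $z=r^{2-2\nu}Q$ obeys $z(4r)^2\le Cz(r)$. Thus $z$ is bounded.

Write $B'/B=-x/r+i\alpha'$, where $\alpha=\arg B$. Then $U/Q=2x/r+C_1/r^2$, so $x>-C_1/2r$. The function ${\rm Im}(\bar BB')=Q\alpha'$ tends to zero along a sequence, because $B$ is bounded and $B'$ is square integrable. By (\ref{amp}) its derivative is $O(\epsilon I+r^{-3}Q)$. Integrating from infinity we get
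\[ r\alpha'=O(\bar\epsilon|x|+1/r),\qquad\bar\epsilon(r)=\sup_{r'\ge r}\epsilon(r'). \]
With a dot denoting the derivative with respect to $t=\ln r$, the real part of (\ref{amp}) becomes
\be\label{xz}
\dot x=x+x^2-bz+O\big(\bar\epsilon(x^2+z)+e^{-t}\big),\qquad\dot z=2(1-\nu-x)z .
\ee
If $x$ were unbounded it would blow up at a finite $t$, which is impossible as $B\ne0$. So $x$ is bounded, $|B'|=O(|B|/r)$, and $\bar\epsilon=O(1/r)$. The error in (\ref{xz}) is therefore $O(e^{-t})$. Also $\alpha'=O(r^{-2})$, so the phase $\alpha$ has a limit.

The function $u=\sqrt z$ satisfies
\[ \ddot u=(3-2\nu)\dot u-{\cal V}'(u)+O(e^{-t}),\qquad{\cal V}(u)=\tfrac12(1-\nu)(2-\nu)u^2-\tfrac14bu^4 . \]
The energy $\dot u^2/2+{\cal V}$ is bounded, and its derivative is $(3-2\nu)\dot u^2+O(e^{-t})$. Hence $\int\dot u^2dt<\infty$. Since $\ddot u$ is bounded, $\dot u\to0$. Integrating the equation over unit intervals, we see that $u$ tends to a zero of ${\cal V}'$. We note also that $z\to0$ implies $x\to0$, since otherwise (\ref{xz}) would make $x$ unbounded.

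For disks $\nu=1/2$, and the possible limits of $z$ are $0$ and $3/(4b)$. If $z\to0$ then $x\to0$, so that $\dot z>0$ at late times, a contradiction. Thus $r|B|^2\to3/(4b)$. By (\ref{hB}), {\it a solution for hard disks which tends to zero at $A=A^*$ either decays exponentially or has the form}
\be\label{res3}
H(r)=\sqrt{\frac3b}\;\frac{\cos(\ks r+\alpha_\infty)+o(1)}r,\qquad\sqrt{3/b}\simeq2.03 ,
\ee
{\it with a constant phase $\alpha_\infty$.} In particular, no solution has the tail $J_0(\ks r)\sim r^{-1/2}$ of the linearized equation.

\subsection{The law of decay at the threshold: hard spheres}

For spheres $\nu=1$, and the only zero of ${\cal V}'$ is $u=0$. Hence $z\to0$ and $x\to0$. From $\dot z=-2xz$ we get $z\ge e^{-t/2}$ at late times. The ratio $\varkappa=x/z$ is thus $o(e^{t/2})$, and by (\ref{xz})
\[ \dot\varkappa=(1+3x)\varkappa-b+O(e^{-t/2}). \]
The solutions of the homogeneous equation grow as $e^{t+o(t)}$. The only solution of the permitted size is therefore the one obtained by integrating from infinity, and it tends to $b$. Then $d(1/z)/dt=2\varkappa\to2b$, that is, $|B|^2\sim1/(2b\ln r)$.

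Thus {\it a solution for hard spheres which tends to zero at $\lambda=\lambda^*$ either decays exponentially or has the form}
\be\label{res4}
H(r)=\sqrt{\frac2b}\;\frac{\cos(\ks r+\alpha_\infty)+o(1)}{r\sqrt{\ln r}},\qquad\sqrt{2/b}\simeq1.74 .
\ee

\section{Discussion and Conclusions}

The numbers $34.8$ and $15.12$ were known as the couplings at which the linearized Kirkwood equation loses its damping \cite{KMA,PSK}. This did not exclude that the fluid solution ends at a smaller coupling, or gives way abruptly to a layered solution of lower free energy. Equations (\ref{res1}) and (\ref{res2}) show that the equilibrium solutions are damped right up to the threshold, and acquire long-range oscillations continuously beyond it. They thereby describe the state that Refs.~\onlinecite{PSK} and \onlinecite{PSK2} left undetermined. The laws (\ref{res3}) and (\ref{res4}) cannot be obtained by linearization. Their amplitudes are fixed by the three numbers $\hat\chi(0)$, $\hat\chi(\ks)$ and $\hat\chi(2\ks)$, and the region near the core enters only through the phase.

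All of this concerns the closed equation. For the exact hard sphere system, uniqueness of the Gibbs state has recently been proved up to an activity given by a related spectral condition \cite{GJM}, and our results neither use nor extend that work. Nor have we computed the threshold area fraction $\xi^*=A^*/(8[1+H(1)])$, for which Ref.~\onlinecite{PSK} gives the extrapolated value $0.622$. This value should be compared directly with the onset of phase coexistence at $0.700$ in simulations \cite{BK}. We note that division of $0.622$ by the close packing fraction gives $0.686$, rather than the $0.718$ quoted in Ref.~\onlinecite{PSK}.

Three points remain open within the closure. First, we have not proved that the equilibrium solution is unique, or that the density varies continuously with $\rho$. Solutions which do not minimize the free energy are not excluded on either side of the threshold. Second, we have not ruled out the exponential alternative in (\ref{res3}) and (\ref{res4}). It would require the transform of the source $S$ of Appendix C to have a double zero at $\ks$. We expect that this coincidence does not occur, but have no proof. Third, minimization is carried out among radial functions, as befits an isotropic pair distribution. The undamped solutions are concentric layers, which violate the condition $H\to0$, and they say nothing about hexatic or crystalline order.

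\appendix

\section{Derivation of Eq.~(\ref{PT})}

Put $\delta=m-1$. We have
\[ \Theta=3.75\,\frac{\delta^2}m+\ln m-\frac\delta m,\qquad\Theta'=3.75+\frac1m-\frac{4.75}{m^2},\qquad\Theta''=\frac{9.5-m}{m^3}. \]
The function $\Phi$ is convex, being a supremum of linear functions. For $m<4/3$ we use $\gamma_n\le3/(4n)$ for $n\ge2$, the bound $|p_1|\le1$, and (\ref{circ}) with $t=3m/4$. For any $0\le\varepsilon\le\delta$ this gives
\be\label{A1}
\Phi(m)\le\delta-\varepsilon+\kappa-a\ln\Big(1+\frac\kappa a\Big),\qquad\kappa=\frac\varepsilon{1-\varepsilon},\quad a=\frac{1-3\delta}{5-3\delta}.
\ee
For all $m$, the inequalities $\sum|p_n|^2/n\le E$ and $|p_n|\le1$ give
\be\label{A2}
\Phi(m)\le\Psi(m)\equiv\sum_{n\ge1}\max(m\gamma_n-1/n,\,0).
\ee

When $\delta\le0.1$ we take $\varepsilon=\delta$. Since $\ln(1+u)\ge2u/(2+u)$, we get $\Phi\le\kappa^2/(2a+\kappa)$. On this interval $a$ is concave, so $a\ge0.2-0.52\,\delta$ and $2a+\kappa\ge0.39$. Hence $\Phi\le3.2\,\delta^2$. On the other hand $\Theta\ge\delta^2(3.75/m+0.5/m^2)\ge3.8\,\delta^2$.

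When $1.1\le m\le4/3$ we use the following values.
\begin{center}
\begin{tabular}{c|ccc}
$m$&$1.1$&$1.2$&$4/3$\\\hline
bound used&(\ref{A1}), $\varepsilon=1/10$&(\ref{A1}), $\varepsilon=1/6$&(\ref{A2})\\
$\Phi\le$&$0.0282$&$0.1276$&$0.3334$\\
$\Theta\ge$&$0.0384$&$0.1406$&$0.3501$
\end{tabular}
\end{center}
On each of the two intervals $\Phi$ lies below its chord. The function $\Theta$ falls below its own chord by at most $\frac18\max\Theta''$ times the squared length of the interval. This is less than $0.008$ on the first interval and $0.011$ on the second. The gaps in the table exceed $0.010$ and $0.012$, respectively, so $\Phi<\Theta$.

When $m\ge4/3$ it suffices to show that $\Theta'>\Psi'$. For $4/3<m\le1.49$ we have $\Psi'=\gamma_1+\dots+\gamma_4=1.8125$, whereas $\Theta'\ge\Theta'(4/3)>1.828$. For $m\ge1.49$ the terms with $n>9m^2/4$ are absent from (\ref{A2}). Bounding their sum from below by an integral, we get
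\[ \Psi'\le3.225-\frac3{\sqrt{9m^2/4+1}}\le3.225-\frac{1.82}m . \]
Thus $\Theta'-\Psi'\ge0.525+2.82/m-4.75/m^2>0$.

We have shown that $\Phi\le0.85\,\Theta$ near $m=1$, and that $\Phi<\Theta$ for all $m>1$. Equation (\ref{PT}) follows by continuity.

\section{Derivation of Eq.~(\ref{yG})}

Both sides are even, so we take $q\ge0$. As $V$ is the Fourier transform of a positive function, $|V''|\le-V''(0)<7$, and $V(q)\ge1-3.5q^2$. On $[0,1]$ the function $V$ decreases from $1$ to $0$. Its values, rounded down, are
\begin{center}
\begin{tabular}{c|ccccccccc}
$q$&.1&.2&.3&.4&.5&.6&.7&.8&.9\\\hline
$V$&.9655&.8679&.7233&.5541&.3848&.2362&.1222&.0478&.0100
\end{tabular}
\end{center}
A function whose second derivative is at most $L$ lies above its chord on $[q_1,q_2]$ minus $\frac L2(q-q_1)(q_2-q)$. On a grid of step $0.1$ the loss is at most $L/800$.

The zeros of $y$ following $q=1$ are $1.366$, $1.981$, $2.594$, $3.207$ for disks, and $1.340$, $1.892$, $2.441$, $2.988$ for spheres. We denote the first of them by $q_0$.

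{\it The interval $[0,q_0]$.} We show that $y\le V(q-1)-\Lambda V(q)$. Put $s=q^2$ and
\[ Z(s)=\frac{1-y}{(1-s)^2}=-\int_0^1d\vartheta\,(1-\vartheta)\,\frac{d^2y}{ds^2}\big(1+\vartheta(s-1)\big). \]
The $j$-th derivative of $y$ with respect to $s$ has the sign of $(-1)^{j+1}J_{D/2+j}(\ks q)$. The number $\ks q_0$, equal to $7.02$ or $7.73$, is below the first zero of $J_{D/2+3}$, equal to $7.59$ or $8.18$. Hence $Z'<0$ and $Z''''>0$. In particular, $Z$ lies above the cubic which matches its values and slopes at $s=0$ and $s=1$. From (\ref{ode}),
\[ Z(0)=\ell_0,\quad Z'(0)=2\ell_0-\frac{(\ell_0-1)\ks^2}{2D+4},\quad Z(1)=\frac{\ks^2}8,\quad Z'(1)=-\frac{(D+4)\ks^2}{48}. \]
With coefficients rounded down, the cubics for disks and spheres are
\begin{align*}
Z_2&=8.559-7.804s+3.115s^2-0.575s^3,\\
Z_3&=12.604-13.339s+6.163s^2-1.278s^3 .
\end{align*}
The difference $Z_3-Z_2$ is decreasing, and is positive at $s=1.65$. So $Z\ge Z_2$ on $[0,1.65]$ in both dimensions.

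The product formula for the sine gives $V(q)/(1-s)^2\le e^{-1.495s}$. Further, $[1-V(q-1)]/(1-s)^2\le R(s)$, where $R$ equals $(1-s)^{-2}$ on $[0,0.16]$, equals $0.77(1-s)^{-2}$ on $[0.16,0.25]$, and equals $3.5(1+\sqrt s)^{-2}$ beyond. We must check that $Z\ge7.5e^{-1.495s}+R$.

The function $\Delta=Z_2-7.5e^{-1.495s}$ is concave on $[0,1.65]$. Indeed, replacing the exponential in $\Delta''$ by its tangent at $s=1.3$ gives $\Delta''\le-0.83+0.14s$. Each piece of $R$ is convex, so it is enough to compare the end points:
\begin{center}
\begin{tabular}{c|cccc}
$s$&0&0.16&0.25&1.65\\\hline
$\Delta\ge$&1.059&1.483&1.632&0.943\\
$R\le$&1&1.418&1.556&0.671
\end{tabular}
\end{center}
For $1.65\le s\le q_0^2$ we have $Z\ge(q_0^2-1)^{-2}>1.33$, whereas $7.5e^{-1.495s}+R<1.31$.

{\it Two auxiliary bounds.} For $1\le q<4$ we have $V(q-1)\ge\Lambda V(q)$. This follows from
\[ 1-\cot(\pi q/4)\ge\sqrt{15}\,(1-1/q)^2 . \]
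On $[1,2]$ the left side is concave, so it is at least $q-1$, which is at least the right side. On $[2,4)$ the difference of the two sides is convex. At $q=2.3$ its value is $0.0028$ and its slope is $0.0030$, so its tangent there is positive on $[2,4)$. Consequently
\be\label{B1}
G(q)\ge\sum_{n\ge2}\gamma_nV(q-n)\ge0,\qquad1\le q\le4 .
\ee
Next, by (\ref{ode}) the function $\zeta=q^{(D+1)/2}y$ satisfies $\zeta''+\Pi\zeta=0$, where $\Pi=\ks^2-(D^2-1)/4q^2$ is increasing. Hence $\zeta^2+\zeta'^2/\Pi$ decreases for $q\ge1$. Its value at $q=1$ gives
\be\label{B2}
y\le1.043\,q^{-3/2}\quad(D=2),\qquad y\le1.063\,q^{-2}\quad(D=3).
\ee

{\it The interval $[q_0,2.9]$.} Outside $[1.89,2.6]$ we have $y\le0$, and (\ref{B1}) suffices. Inside this interval we claim that
\be\label{B3}
y\le0.3025,\qquad\text{and}\qquad y\le l(q)\equiv0.2981-0.4145(q-2.3)\quad\text{for }q\ge2.292 .
\ee
For spheres both claims follow from (\ref{B2}). For disks the maximum is $y=0.30245$, attained at $q=2.263$. Beyond it $|y'|\le0.3025\ks$, because $y^2+y'^2/\ks^2$ decreases. Equation (\ref{ode}) then shows that $y$ is concave as long as $y\ge0.1$. It therefore lies below its tangent at $\ks q=11.9$, where $J_1=-0.228983$ and $J_2=-0.063534$. This tangent lies below $l$ for $q\ge2.292$. Since $l>0.17$, Eq.~(\ref{B3}) holds also where $y<0.1$.

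By (\ref{B1}), $G\ge g=\frac38V(q-2)+\frac14V(q-3)$, and $g''<4.38$. On $[1.89,2.2]$ we have $g\ge\frac38V(0.2)>0.32$. At $q=2.2$, $2.3$, $2.4$, $2.5$, $2.6$ the function $g$ is at least $0.3374$, $0.3017$, $0.2668$, $0.2405$, $0.2271$. The chord estimate now gives the following bounds.
\begin{itemize}
\item On $[2.2,2.292]$, $g>0.3029$.
\item On $[2.292,2.3]$, $g\ge0.3017>l$.
\item On $[2.3,2.4]$, with $d=q-2.3$, $g-l\ge0.0036+0.065d-2.19d(0.1-d)>0.0008$.
\item On $[2.4,2.6]$, $g-l>0.010-0.0055$.
\end{itemize}
Together with (\ref{B3}) they show that $g\ge y$.

{\it The half-line $q\ge2.9$.} By (\ref{B2}) it is enough to prove that $G\ge1.043\,q^{-3/2}$. On $[2.9,3]$ we have $G\ge V(0.1)/4>0.24$, which suffices. For $q\ge3$ we write $q=n+d$, with $n$ an integer and $0\le d\le1$.

If $n=3$, the difference
\[ \tfrac14V(d)+\tfrac3{16}V(1-d)-1.043(3+d)^{-3/2} \]
exceeds $0.009$ at all grid points, its least value occurring at $d=0.5$. The loss between grid points is less than $0.004$, so (\ref{B1}) gives the claim.

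If $n\ge4$, then $\vartheta=\gamma_n/\gamma_{n+1}$ lies in $[1,1.4]$. For $\vartheta=1$ and for $\vartheta=1.4$, the expression
\[ \vartheta V(d)+V(1-d)-0.71[\vartheta(1-d)+d] \]
exceeds $0.059$ at all grid points, and the loss is at most $0.021$. Being linear in $\vartheta$, it is positive throughout. By convexity of $q^{-3/2}$,
\[ \gamma_nV(d)+\gamma_{n+1}V(1-d)\ge0.71[(1-d)\gamma_n+d\gamma_{n+1}]\ge1.065\,q^{-3/2}. \]
Finally, $\sinc^2(q/4)\le0.0472$ for $q\ge4$, so that $\Lambda V(q)\le0.018\,q^{-3/2}$. Hence $G\ge1.047\,q^{-3/2}$, which completes the proof of (\ref{yG}).

\section{Derivation of Eqs.~(\ref{hB}) and (\ref{amp})}

Here $\rho=\rs$, $h\to0$, and all convolutions are one-dimensional. Let $\psi=r^\nu h$ for $r\ge1$ and $\psi=0$ for $r<1$. We define the source $S=\psi+\rs w_0*\psi$. It is obtained from $\psi$ by the Fourier multiplier $\ell(k)=1-y(k/\ks)$. The only real zeros of $\ell$ are $\pm\ks$, and $\ell(k)\simeq(k-\ks)^2/2$ near $\ks$ by (\ref{ode}). Equations (\ref{K}) and (\ref{w}) give, for $r\ge2$,
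\be\label{S}
S=\frac{\psi^2}{2r^\nu}-\frac{\psi^3}{3r^{2\nu}}+\frac{w_1*\psi}{r^2}+O\Big((|h|^3+r^{-3})\max_{|t|\le1}|\psi(r-t)|\Big).
\ee
For spheres $w_1=0$. For disks $w_1$ is proportional to $(1-t^2)^{3/2}$ on $[-1,1]$, so $\hat w_1$ is proportional to $J_2(k)/k^2$. In both cases $\hat w_1(\pm\ks)=0$.

{\it Definition of the amplitude.} Let $P_0$ be the sixfold convolution of the uniform density on $[-T/2,T/2]$, and let $P=P_0+i\eta_0P_0'$ with $\eta_0$ real. Then $\hat P(0)=1$, and $\hat P$ has multiple zeros at all other integer multiples of $\ks$. We define
\[ \hat\Xi(k)=\frac{2\ell(k)\hat P(k-\ks)}{(k-\ks)^2},\qquad B=e^{-i\ks r}(\Xi*\psi), \]
and fix $\eta_0$ by the condition $\hat\Xi'(\ks)=0$. By the Paley-Wiener theorem $\Xi$ has compact support, and it is twice continuously differentiable. Hence $\mu=r^{-\nu}\Omega$ tends to zero.

The function $\hat\Sigma(k)=[1-\hat\Xi(k)-\hat\Xi(-k)]/\ell(k)$ is analytic in some strip $|{\rm Im}\,k|\le a_1$, where it equals $1+O(|k|^{-3/2})$. Thus $\Sigma$ is a delta function plus a kernel bounded by $Ce^{-a_1|t|}$. Moreover $\hat\Sigma(0)=1/\ell_0$ and $\hat\Sigma(\pm2\ks)=1/\ell_2$. Comparing multipliers, we obtain the exact relations
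\be\label{ex}
\psi=\psi_1+\psi_2,\quad\psi_1=2\,{\rm Re}(Be^{i\ks r}),\quad\psi_2=\Sigma*S,\quad B''=-2P*(e^{-i\ks r}S).
\ee

{\it The two alternatives.} Let $a=a_1/10$ and $f^\sharp(r)=\sup_{r'}e^{-a|r-r'|}|f(r')|$. Since $f^\sharp\le|f|+(f')^\sharp/a$, Eq.~(\ref{ex}) gives $\psi^\sharp\le C\Omega+CS^\sharp$. By (\ref{S}), $S^\sharp\le\eta\psi^\sharp+C_\eta e^{-ar}$ for every $\eta>0$. It follows that
\[ \psi^\sharp\le C\Omega+Ce^{-ar},\qquad|B''|\le\eta\Omega+C_\eta e^{-ar}\quad\text{for every }\eta>0 . \]
For small $\eta$ the function $\tilde\Omega=|B|+8|B'|/a$ then satisfies $\tilde\Omega'\ge-a\tilde\Omega/4-Ce^{-ar}$. Upon integration we find that either $\Omega=O(e^{-ar})$, or $\Omega\ge ce^{-ar/4}$ for all large $r$. In the first case $h$ decays exponentially.

In the second case $\psi^\sharp\le C\Omega$. Consequently $\psi$, $B$ and $B'$ at any point $r'$ are bounded by $C\Omega(r)e^{a|r-r'|}$. In what follows we expand about a large $r$. The factors $e^{a|r-r'|}$ that arise are absorbed by the decay of $\Sigma$. The region $r'<2$ contributes $O(e^{-a_1r})=O(r^{-3}\Omega)$. From (\ref{S}) and (\ref{ex}) we first obtain
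\be\label{rough}
|\psi_2|+|B''|=O\big((\mu+r^{-2})\Omega\big),
\ee
which proves (\ref{hB}).

{\it The amplitude equation.} Let $\Upsilon=\mu^2\Omega+|B'|^2/\Omega$. We call a term negligible if it is $O(\epsilon\Upsilon+r^{-3}\Omega)$. By the inequality between arithmetic and geometric means, each of
\[ \mu^3\Omega,\quad\mu^2\Omega/r,\quad\mu\Omega/r^2,\quad\mu^2|B'|,\quad\mu|B'|^2/\Omega,\quad\mu|B'|/r,\quad|B'|/r^2 \]
is negligible. We insert (\ref{S}) in the last relation of (\ref{ex}), and examine the terms in turn.

The remainder in (\ref{S}) is negligible. So is $r^{-2}w_1*\psi$, by (\ref{rough}) and because $\hat w_1(\pm\ks)=0$.

The term $r^{-\nu}\psi_1^2/2=r^{-\nu}[\,|B|^2+{\rm Re}(B^2e^{2i\ks r})]$ contains only even harmonics. Convolution with $P$ annihilates a linear function multiplied by $e^{ij\ks r}$ for any integer $j\ne0$. The contribution of this term is therefore bounded by the second derivatives of $r^{-\nu}|B|^2$ and $r^{-\nu}B^2$. It is negligible apart from a part $O(\mu\max|B''|)$, the maximum being taken within a fixed distance of $r$.

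Freezing the amplitude in $\psi_2=\Sigma*S$ and using (\ref{rough}), we get
\[
\psi_2=r^{-\nu}\Big[\frac{|B|^2}{\ell_0}+\frac{{\rm Re}(B^2e^{2i\ks r})}{\ell_2}\Big]+O\big(\mu|B'|+\mu^2\Omega+\mu\Omega/r+\Omega/r^2\big).
\]
The error becomes negligible when multiplied by $r^{-\nu}\psi_1=O(\mu)$. The term $r^{-\nu}\psi_2^2$ and the cubic terms containing $\psi_2$ are negligible as well.

There remains $r^{-\nu}\psi_1\psi_2-r^{-2\nu}\psi_1^3/3$. Here the amplitude may again be frozen, and $P$ selects the coefficient of $e^{i\ks r}$. This coefficient is
\[ r^{-2\nu}|B|^2B\Big(\frac1{\ell_0}+\frac1{2\ell_2}-1\Big)=-\frac b2\,r^{-2\nu}|B|^2B . \]
Collecting terms,
\be\label{fin}
B''=b\,r^{-2\nu}|B|^2B+O\big(\epsilon\Upsilon+r^{-3}\Omega+\mu\max|B''|\big).
\ee
Using (\ref{rough}) in the last term we obtain $B''=O(\Upsilon+r^{-3}\Omega)$. By (\ref{rough}) again, the right side of this bound changes by at most a constant factor within a fixed distance of $r$. The last term of (\ref{fin}) is therefore negligible too.

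Finally we multiply (\ref{fin}) by $\bar B$. Since $|B|\Upsilon=O(I)$ and $|B|\Omega=O(Q+|B'|^2)$, the result is Eq.~(\ref{amp}).

\end{document}
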